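\documentclass[11pt]{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{remarks}[theorem]{Remarks}

\newcommand{\on}{\operatorname}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\Gr}{\mathcal{G}}
\newcommand{\Lap}{\mathcal{L}}
\newcommand{\Prim}{\mathcal{P}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\inv}{{\mathrm{inv}}}
\newcommand{\hh}{{\textstyle\frac{1}{2}}}
\newcommand{\ti}{\tilde}

\begin{document}

\title[The small Cartan model and an eigenvalue problem]
{The small Cartan model and\\ a linear eigenvalue problem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\g$ be a reductive Lie algebra in characteristic zero. Alekseev
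and Meinrenken proved that a certain inhomogeneous Maurer-Cartan
equation in $S\g^*\otimes\wedge\g$ is solvable, that its solvability
singles out Chevalley's transgression, and that every solution gives a
homotopy equivalence between the small and large Cartan models of
equivariant cohomology. We give a short proof of these results. The
exponential of the solution generates the kernel of a perturbed
Laplacian, and the equation holds because this Laplacian commutes with
the perturbed differential. The proof needs no obstruction theory, no
gauge transformations, and no multiplicity theorem for $\wedge\g$.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}\label{sec:intro}
Let $M$ be a manifold with an action of a compact connected Lie group,
and let $\g$ be the Lie algebra of the group. Write $e_a$ for a basis of
$\g$ and $v^a\in S\g^*$ for the coordinate functions. The equivariant
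cohomology of $M$ is computed by Cartan's complex
\begin{equation}\label{eq:large}
(S\g^*\otimes\Omega(M))_\inv,\qquad \dd-\sum_a v^a\,\iota(e_a).
\end{equation}
Goresky-Kottwitz-MacPherson \cite{GKM} proposed to replace it by
\begin{equation}\label{eq:small}
(S\g^*)_\inv\otimes\Omega(M)_\inv,\qquad \dd-\sum_j p^j\,\iota(c_j),
\end{equation}
where $c_j$ runs through a basis of the primitive elements of
$(\wedge\g)_\inv$, and the invariant polynomials $p^j$ are obtained from
the dual basis by transgression. Alekseev-Meinrenken \cite{AM} related
the two complexes through the equation
\begin{equation}\label{eq:MC}
\partial f+\hh[f,f]_{\wedge\g}
=\sum_j p^j\otimes c_j-\sum_a v^a\otimes e_a
\end{equation}
for an even nilpotent element $f\in(S\g^*\otimes\wedge\g)_\inv$.
Their main result has two parts. First, \eqref{eq:MC} has a canonical
solution of degree $0$, and it becomes unsolvable if
$\sum_j p^j\otimes c_j$ is replaced by any other element of
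\[ \A=(S\g^*)_\inv\otimes(\wedge\g)_\inv \]
\cite[Theorem 3.6]{AM}. Second, for each solution the operator
$e^{\iota(f)}$ is a homotopy equivalence from \eqref{eq:small} to
\eqref{eq:large} over $(S\g^*)_\inv$ \cite[Theorem 4.2]{AM}.

The purpose of this paper is to give a simpler proof of both parts. Put
$v=\sum_a v^a\otimes e_a$ and $D=\partial+v$. In terms of $F=e^f$,
Equation \eqref{eq:MC} is an eigenvalue problem
\begin{equation}\label{eq:eigen}
DF=ZF,\qquad Z\in\A,
\end{equation}
with a prescribed eigenvalue. Let $\delta$ be the Lie algebra coboundary
operator, transported to $\wedge\g$. On invariants $D$ squares to zero,
so it commutes with $\Box=\delta D+D\delta$. The kernel of $\Box$ is
generated over $\A$ by one element $F$, given by a geometric series.
Hence $DF$ is a multiple of $F$. The eigenvalue is unique because $D$ is
symmetric for an $\A$-valued pairing, and it is identified by means of
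Cartan's classical formula for the transgression.

The proof in \cite{AM} treats \eqref{eq:MC} as a nonlinear problem. It
rests on a general theorem about differential graded Lie algebras
\cite[Theorem 3.8]{AM}, in which one induction removes the obstructions
to a solution and a second constructs gauge transformations between
solutions. Propositions \ref{prop:exists} and \ref{prop:unique} below,
each a direct computation, take the place of that theorem. To see that
$Z$ has primitive coefficients, \cite[Lemma 2.4]{AM} invokes Kostant's
theorem \cite{Kos} on the multiplicity of the adjoint representation in
the subalgebra of $\wedge\g$ generated by $\delta\g$. Here the Leibniz
rule is used instead (Lemma \ref{lem:prim}). The formulas of \cite{AM}
for the conjugates of the Weil and Cartan differentials are also not
needed.

Several ingredients are taken from \cite{AM}. The linear equation
\eqref{eq:eigen} and the series for $F$ appear in
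\cite[Proposition 3.14]{AM}, where they are deduced from the existence
of $f$; what is new here is the direct proof that the series is an
eigenvector. The last step in recognizing the polynomials $p^j$ is
theirs. So is the idea of comparing the two models by a Casimir homotopy
and a finite filtration, which we only shorten. The substitution $F=e^f$
is familiar from the Batalin-Vilkovisky formalism, and geometric series
of this kind are the basic tool of homological perturbation theory
\cite{Gug}.

There are other approaches to small models. Maszczyk-Weber \cite{MW}
study the algebraic form of the Koszul duality of \cite{GKM}; see the
introduction of \cite{AM} for the gaps in these two papers. Huebschmann
\cite{Hue} constructs small models by homological perturbation, Franz
\cite{Fra} works with singular cochains and modules up to homotopy, and
Yamasaki \cite{Yam} approaches the quasi-isomorphism through Lef\`evre's
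extension of Koszul duality. For the statement about \eqref{eq:MC}, we
know of no earlier proof besides that of \cite{AM}.

Section \ref{sec:prel} fixes notation and states the classical facts we
use, all of which are also used in \cite{AM}. Section \ref{sec:MC}
solves \eqref{eq:MC}, and Section \ref{sec:cartan} compares the two
models. No result of \cite{AM} is assumed.

From now on, $\g$ is any reductive Lie algebra, of dimension $n$, over a
field $\F$ of characteristic zero, and $\Omega(M)$ is replaced by an
arbitrary $\g$-differential space.

\section{Preliminaries}\label{sec:prel}
General references for this section are \cite{Ksz} and
\cite[Chapters V, VI]{GHV}. The sign conventions are those of \cite{AM}.

\subsection{Notation}
We give $S^i\g^*$ degree $2i$ and $\wedge^i\g$ degree $-i$, and write
$(\wedge\g)^-=\bigoplus_{i>0}\wedge^i\g$. Commutators are graded. An
element of an algebra also stands for left multiplication by that
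element. The action of $\xi\in\g$ on a module is written $L(\xi)$, and
$e^a\in\g^*$ is the basis dual to $e_a$.

On a tensor product $S\g^*\otimes V$, operators on $V$ are extended
$S\g^*$-linearly and keep their names, while operators on the first
factor carry a superscript $S$. Thus $(S\g^*\otimes V)_\inv$ is the
subspace on which $L(\xi)=-L^S(\xi)$ for all $\xi$.

\subsection{Lie algebra homology}
Let $\iota^*(e^a)$ denote contraction on $\wedge\g$. The boundary
operator and the Schouten bracket are
\[
\partial=-\hh\sum_a L(e_a)\,\iota^*(e^a),\qquad
[x,y]_{\wedge\g}=-\sum_a L(e_a)x\wedge\iota^*(e^a)y.
\]
The bracket is symmetric on even elements. The operator $\partial$ is
equivariant, and
\begin{equation}\label{eq:partial}
\partial^2=0,\qquad [\partial,\xi]=-L(\xi)\quad(\xi\in\g).
\end{equation}
The Leibniz rule for $L(e_a)$ gives
\begin{equation}\label{eq:leibniz}
-\hh\sum_a L(e_a)\big(x\wedge\iota^*(e^a)y\big)
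=x\,\partial y+\hh[x,y]_{\wedge\g}.
\end{equation}
Take $x=e^f$ and $y=f$, where $f\in S\g^*\otimes(\wedge\g)^-$ is even.
The left side is then $\partial e^f$, and
$[e^f,f]_{\wedge\g}=e^f[f,f]_{\wedge\g}$. With
$v=\sum_a v^a\otimes e_a$ and $D=\partial+v$ as above, we obtain
\begin{equation}\label{eq:exp}
De^f=\big(\partial f+\hh[f,f]_{\wedge\g}+v\big)\,e^f.
\end{equation}

\subsection{The Laplacian}
Let $B$ be the orthogonal sum of the Killing form of $[\g,\g]$ and a
nondegenerate symmetric form on the center, and let $\check e_a\in\g$ be
the $B$-dual basis to $e_a$. Suppose $V$ is a direct sum of
finite-dimensional $\g$-modules on which the center acts trivially. Then
$V=V_\inv\oplus L(\g)V$, and the Casimir operator
\[ \Lap=-\hh\sum_a L(\check e_a)L(e_a) \]
is invertible on the second summand. Let $\Gr$ be its inverse there,
extended by zero on $V_\inv$, and let $\Pi$ be the projection onto
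$V_\inv$. Thus
\[ \Lap\Gr=\Gr\Lap=1-\Pi,\qquad \Pi L(\xi)=0. \]
The operators $\Pi$ and $\Gr$ commute with all equivariant maps between
such modules. In particular they preserve submodules, and on $\wedge\g$
or $S\g^*$ they commute with multiplication by invariants.

The form $B$ turns the Lie algebra differential $\dd^\wedge$ of
$\wedge\g^*$ into
\[ \delta=\hh\sum_a\check e_a\,L(e_a), \]
an equivariant odd derivation of $\wedge\g$ with $\delta^2=0$. From the
definitions and \eqref{eq:partial},
\begin{equation}\label{eq:hodge}
[\delta,\partial]=\Lap,\qquad \Pi\delta=\delta\Pi=0,\qquad
\Pi\partial=0.
\end{equation}
None of these operators depends on the form chosen on the center.

\subsection{$\g$-differential spaces}
A \emph{$\g$-differential space} is a cochain complex $(\M,\dd)$ of
$\g$-modules with anticommuting operators $\iota(\xi)$ of degree $-1$,
linear and equivariant in $\xi\in\g$, such that
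$[\dd,\iota(\xi)]=L(\xi)$. The contractions extend to an action $\iota$
of the algebra $S\g^*\otimes\wedge\g$ on $S\g^*\otimes\M$. The
\emph{Cartan complex} is
\[ C_\g(\M)=(S\g^*\otimes\M)_\inv,\qquad \dd_\g=\dd-\iota(v). \]
Let $\ti C_\g(\M)$ denote its subspace $(S\g^*)_\inv\otimes\M_\inv$.

\begin{lemma}\label{lem:chain}
Suppose $F\in(S\g^*\otimes\wedge\g)_\inv$ is even and $DF=ZF$ with
$Z\in\A$. Then
\[ \dd_\g\,\iota(F)m=\iota(F)\big(\dd-\iota(Z)\big)m
\qquad\text{for all } m\in\ti C_\g(\M). \]
\end{lemma}

\begin{proof}
We claim that $[\dd,\iota(x)]m=-\iota(\partial x)m$ for $x\in\wedge\g$.
This is clear for $x=1$. If it holds for $x$, then, since $L(\xi)m=0$,
\[
[\dd,\iota(\xi x)]m=L(\xi)\iota(x)m-\iota(\xi)[\dd,\iota(x)]m
=\iota\big(L(\xi)x+\xi\,\partial x\big)m,
\]
which is $-\iota(\partial(\xi x))m$ by \eqref{eq:partial}. The claim
follows, and by $S\g^*$-linearity it gives
$\dd_\g\iota(F)m=\iota(F)\dd m-\iota(DF)m$.
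\end{proof}

\subsection{Primitive elements and transgression}
The algebras $(\wedge\g)_\inv$ and $(\wedge\g^*)_\inv$ are dual vector
spaces. An element of either one, without constant term, is
\emph{primitive} if it annihilates all products of two elements without
constant term in the other. The spaces $\Prim$ and $\Prim^*$ of
primitive elements are odd and dual to each other \cite[p.~206]{GHV}.
If $c\in\Prim^*$ and $z\in(\wedge\g)^-_\inv$, the invariant $\iota(z)c$
annihilates $(\wedge\g)^-_\inv$ and is therefore a scalar. Fix
homogeneous bases $c_j\in\Prim$ and $c^j\in\Prim^*$ with
$\iota(c_j)c^k=\delta_j^k$.

The invariant part of the Weil algebra $W\g=S\g^*\otimes\wedge\g^*$ is
the Cartan complex of $\M=\wedge\g^*$, up to the sign of the
differential:
\[ (W\g)_\inv=C_\g(\wedge\g^*),\qquad
\dd^W=-\dd^\wedge+\iota(v)=-\dd_\g. \]
We need two facts from the theory of transgression of Cartan and
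Chevalley \cite{Car}. The first is the definition of the polynomials
$p^j$.

\begin{enumerate}
\item[(T1)] For $c\in\Prim^*$ there is an element $w\in(W\g)_\inv$ with
\[
w-c\in S^+\g^*\otimes\wedge\g^*,\qquad \dd^Ww\in(S\g^*)_\inv,
\]
and $\iota(z)w=\iota(z)c$ for all $z\in(\wedge\g)^-_\inv$. The
polynomial $\dd^Ww$ depends only on $c$
\cite[Chapter VI, Proposition VI, p.~239]{GHV}. For $c=c^j$ it is
denoted by $p^j$.

\item[(T2)] The equivariant map $\rho\colon S^+\g^*\to\wedge\g^*$ given
by
\[
\rho(\mu_0\cdots\mu_k)=\sum_{i=0}^k\mu_i\prod_{j\ne i}\dd^\wedge\mu_j
\qquad(\mu_i\in\g^*)
\]
takes invariant polynomials to primitive elements. Indeed, on
$(S^{k+1}\g^*)_\inv$ it is a nonzero multiple of the Cartan map
\cite[p.~233]{GHV}, whose image is $\Prim^*$
\cite[Chapter VI, Theorem II]{GHV}.
\end{enumerate}

\section{Solution of the Maurer-Cartan equation}\label{sec:MC}

\subsection{The element $F$}
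Put $\omega=\delta v=\sum_a v^a\otimes\delta e_a$, and let $\Gr\omega$
denote multiplication by $\omega$ followed by $\Gr$. This operator on
$(S\g^*\otimes\wedge\g)_\inv$ is $\A$-linear. It is nilpotent, because
it raises the exterior degree by $2$. Define
\begin{equation}\label{eq:F}
F=(1+\Gr\omega)^{-1}(1)=\sum_{k\ge0}(-\Gr\omega)^k(1).
\end{equation}
The $k$th term lies in $S^k\g^*\otimes\wedge^{2k}\g$. Hence $\log F$ is
an element of degree $0$ in $(S\g^*\otimes(\wedge\g)^-)_\inv$, and it
depends on no choices.

\begin{theorem}[Alekseev-Meinrenken]\label{th:MC}
The element $f=\log F$ solves \eqref{eq:MC}. If
$f'\in(S\g^*\otimes(\wedge\g)^-)_\inv$ is any even element such that
\[ Z'=\partial f'+\hh[f',f']_{\wedge\g}+\sum_a v^a\otimes e_a \]
lies in $\A$, then $Z'=\sum_j p^j\otimes c_j$.
\end{theorem}

The proof occupies the next three subsections. Let $E\subset\wedge\g$ be
the unital subalgebra generated by $\delta\g$. It is killed by $\delta$,
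and as a $\g$-submodule it is preserved by $\Gr$. So \eqref{eq:F} shows
that
\begin{equation}\label{eq:FE}
F\in S\g^*\otimes E,\qquad \delta F=0.
\end{equation}
The projection $\Pi$ of $\wedge\g$ defines an $\A$-linear map
$(S\g^*\otimes\wedge\g)_\inv\to\A$. We put
\[ Z=\Pi(DF)=\Pi(vF)\in\A. \]

\subsection{The eigenvalue equation}

\begin{proposition}\label{prop:exists}
$DF=ZF$.
\end{proposition}

\begin{proof}
We work in $(S\g^*\otimes\wedge\g)_\inv$. There \eqref{eq:partial} gives
\begin{equation}\label{eq:D2}
D^2=-\sum_a v^aL(e_a)=\sum_a v^aL^S(e_a)=0;
\end{equation}
the last derivation vanishes because it sends $\mu\in\g^*$ to the
polynomial $\xi\mapsto-\mu([\xi,\xi])$. Hence $D$ commutes with
\[ \Box=[\delta,D]=\Lap+\omega. \]
If $\Box x=0$, then applying $\Gr$ gives $(1+\Gr\omega)x=\Pi x$. Since
$\Gr\omega$ is $\A$-linear, we conclude that
\begin{equation}\label{eq:kernel}
\Box x=0\quad\Longrightarrow\quad x=(\Pi x)\,F.
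\end{equation}
By \eqref{eq:FE}, $\omega F=\delta(vF)$, so $\Pi(\omega F)=0$. Applying
$\Lap$ to $F=1-\Gr(\omega F)$ therefore gives $\Lap F=-\omega F$, that
is, $\Box F=0$. Then $\Box DF=D\Box F=0$, and \eqref{eq:kernel} for
$x=DF$ is the assertion.
\end{proof}

\subsection{Uniqueness of the eigenvalue}
The next argument is the usual one for two eigenvectors of a symmetric
operator that are not orthogonal.

\begin{proposition}\label{prop:unique}
If $F'\in1+(S\g^*\otimes(\wedge\g)^-)_\inv$ is even and $DF'=Z'F'$ with
$Z'\in\A$, then $Z'=Z$.
\end{proposition}

\begin{proof}
Applying $\Pi$ to \eqref{eq:leibniz} gives
$\Pi(x\,\partial y)=-\hh\Pi[x,y]_{\wedge\g}$, which is symmetric for
even $x,y$. Therefore
\[
(Z-Z')\,\Pi(FF')=\Pi(F'\,DF-F\,DF')
=\Pi(F'\,\partial F-F\,\partial F')=0.
\]
The element $\Pi(FF')$ is invertible, being $1$ plus a nilpotent.
\end{proof}

\subsection{Computation of the eigenvalue}

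\begin{lemma}\label{lem:prim}
$\Pi(\g\wedge E)\subset\Prim$.
\end{lemma}

\begin{proof}
The expression $\Pi(\xi_0\,\delta\xi_1\cdots\delta\xi_k)$ is clearly
symmetric in $\xi_1,\ldots,\xi_k\in\g$. It is also symmetric in
$\xi_0,\xi_1$, because $\Pi\delta=0$ and
\[
(\xi_1\,\delta\xi_0-\xi_0\,\delta\xi_1)\,\delta\xi_2\cdots\delta\xi_k
=\delta(\xi_0\,\xi_1\,\delta\xi_2\cdots\delta\xi_k).
\]
Use $B$ to identify $\g^*,\dd^\wedge,\Prim^*$ with $\g,\delta,\Prim$.
Then
\[
(k+1)\,\Pi(\xi_0\,\delta\xi_1\cdots\delta\xi_k)
=\Pi\rho(\xi_0\cdots\xi_k)=\rho\,\Pi(\xi_0\cdots\xi_k),
\]
and this is primitive by (T2).
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:MC}]
By \eqref{eq:exp} and Propositions \ref{prop:exists} and
\ref{prop:unique}, it remains to show that $Z=\sum_j p^j\otimes c_j$.
Since $Z=\Pi(vF)$, Lemma \ref{lem:prim} and \eqref{eq:FE} give
$Z=\sum_j q^j\otimes c_j$ for some $q^j\in(S\g^*)_\inv$.

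Consider $w=\iota(F)c^j\in(W\g)_\inv$. By \eqref{eq:F},
$w-c^j\in S^+\g^*\otimes\wedge\g^*$. The operator $\iota(F)$ fixes
$S\g^*\subset W\g$ pointwise, so for $z\in(\wedge\g)^-_\inv$ we have
$\iota(z)w=\iota(F)\iota(z)c^j=\iota(z)c^j$. Since $\dd^\wedge c^j=0$,
Lemma \ref{lem:chain} for $\M=\wedge\g^*$ gives
\[ \dd^Ww=\iota(F)\iota(Z)c^j=q^j. \]
Thus $w$ satisfies the conditions in (T1), and $q^j=p^j$.
\end{proof}

\begin{remarks}
The other uniqueness statements of \cite{AM} for \eqref{eq:MC} are
easily recovered. They are not used below.
\begin{enumerate}
\item
By \eqref{eq:FE}, $f$ is $\delta$-exact. If $f'$ is another even
$\delta$-exact solution, then $F'=e^{f'}$ satisfies $\Pi F'=1$ and
$\Box F'=\delta(ZF')=0$, so $F'=F$ by \eqref{eq:kernel}. Hence $f$ is
the canonical solution of \cite[Proposition 3.12]{AM}.
\item
Any two even solutions $f_0,f_1$ are related by gauge transformations
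and translations by elements of $\A$, by the standard argument. Both
operations preserve solutions, as $Z-v$ is central for the Schouten
bracket on invariants (see \eqref{eq:D2}). Let $u$ be the term of lowest
exterior degree in $f_1-f_0$. Then \eqref{eq:MC} gives $\partial u=0$,
so $u=\Pi u-\partial s$ with $s=-\Gr\delta u$. The gauge transformation
by $\exp(s)$ changes $f_0$ by $-\partial s$ plus higher terms. Following
it by the translation by $\Pi u$ raises the lowest exterior degree of
$f_1-f_0$, and the process ends after finitely many steps.
\end{enumerate}
\end{remarks}

\section{Comparison of the Cartan complexes}\label{sec:cartan}
The \emph{small Cartan complex} of a $\g$-differential space $\M$ is
$\ti C_\g(\M)$ with the differential
$\ti\dd_\g=\dd-\sum_j p^j\iota(c_j)$. We make no boundedness or
semisimplicity assumption on $\M$.

\begin{theorem}[Alekseev-Meinrenken]\label{th:cartan}
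Let $f\in(S\g^*\otimes(\wedge\g)^-)_\inv$ be any even solution of
\eqref{eq:MC}. Then
\[ e^{\iota(f)}\colon\ti C_\g(\M)\to C_\g(\M) \]
is a cochain map and a homotopy equivalence, with homotopy inverse and
homotopies linear over $(S\g^*)_\inv$.
\end{theorem}

If $f$ has degree $0$ this is a statement about $\mathbb{Z}$-graded
complexes; otherwise degrees are read modulo $2$.

\begin{proof}
Write $C=C_\g(\M)$, $\ti C=\ti C_\g(\M)$ and $U=e^{\iota(f)}$, an
automorphism of $C$. By \eqref{eq:exp} and Lemma \ref{lem:chain}, the
differential $\dd'=U^{-1}\dd_\g U$ restricts to $\ti\dd_\g$ on $\ti C$.
It suffices to show that $\ti C$ is a deformation retract of $(C,\dd')$.

Consider the operator
\[ h=\hh\sum_a\iota(\check e_a)\,L^S(e_a)\,\Gr^S. \]
It is equivariant, so it preserves $C$, and it vanishes on $\ti C$.
Since $L=-L^S$ on $C$, we have $[\dd,h]=\Lap^S\Gr^S=1-\Pi^S$ there.
Hence
\[ T=1-[\dd',h]=\Pi^S-[\dd'-\dd,h] \]
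is a cochain map of $(C,\dd')$, equal to the identity on $\ti C$. Note
that $\Pi^SC=\ti C$.

Let $\M_j$ be the $\g$-submodule spanned by $\iota(\wedge^j\g)\M$, and
put $C_j=(S\g^*\otimes\M_j)_\inv$, so that
\[ C=C_0\supset C_1\supset\cdots\supset C_{n+1}=0. \]
The operators $h$ and $\iota(v)$ raise the filtration index by at least
$1$, and $U^{\pm1}-1$ raise it by at least $2$. The relation
$[\dd,\iota(\xi)]=L(\xi)$ shows that $\dd$ lowers it by at most $1$. So
\[ \dd'-\dd=U^{-1}[\dd,U-1]-\iota(v) \]
raises it as well, and $TC_j\subset\ti C+C_{j+1}$. It follows that
$T^{n+1}$ is a retraction of $C$ onto $\ti C$. It is homotopic to the
identity, since
\[ 1-T^{n+1}=[\dd',\,h(1+T+\cdots+T^n)]. \]
Thus $T^{n+1}U^{-1}$ is a homotopy inverse to $U|_{\ti C}$. Every
operator used is $(S\g^*)_\inv$-linear.
\end{proof}

\begin{remarks}
\begin{enumerate}
\item
Up to the factor $\Gr^S$ and a constant, $h$ is the operator used in
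\cite{AM}. There a second Green's operator is constructed, for its
commutator with $\dd'$. Iterating $T$ avoids that step; the same device
is used for the gradient flow in discrete Morse theory \cite{For}.
\item
For $\M=\wedge\g^*$ and $f=\log F$, the theorem gives a cochain map from
the Koszul algebra $(S\g^*)_\inv\otimes(\wedge\g^*)_\inv$, with
differential $\sum_j p^j\iota(c_j)$, to $((W\g)_\inv,\dd^W)$. It is
injective, $\A$-linear and of degree $0$, and it sends $1$ to $1$. This
is \cite[Theorem 3.1]{AM}.
\end{enumerate}
\end{remarks}

\end{document}
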